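\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{conj}[subsubsection]{Generalized holomorphy conjecture}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Holomorphy in dimension three]{The holomorphy conjecture in dimension three, away from small primes}
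\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicaise proved Loeser's multivariate form of Denef's Holomorphy Conjecture for tuples of functions on a smooth surface. We prove it for arbitrary tuples on a smooth threefold and all characters whose order has no prime factor below an absolute constant. The constant does not depend on the threefold, the functions, their number, or the base field. For an arbitrary character, we obtain the predicted conclusion for the part of the character supported at the large primes. The proof combines the minimal model program with a positivity theorem for Euler characteristics of open surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a polynomial over $\Q$ in $n$ variables, and let $\chi$ be a character of $\mathbb F_p^\times$. Igusa's twisted zeta function
$$Z(f,\chi;s)=\int_{\Z_p^n}\chi(\ac f(x))\,|f(x)|^s\,|dx|$$
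is rational in $p^{-s}$. A component of an embedded resolution of $f$ gives candidate poles whenever its multiplicity is divisible by the order of $\chi$. Denef's Holomorphy Conjecture \cite{D3} asserts that, for almost all $p$, these candidates all cancel unless the order of $\chi$ divides the order of a monodromy eigenvalue of $f$. Loeser extended the conjecture to tuples $F=(f_1,\dots,f_r)$, with the supports of Sabbah's Alexander modules \cite{Sa} in place of the eigenvalues.

In dimension two, the conjecture was proved by Veys \cite{V1} for $r=1$ and by Nicaise \cite{Ni} for all $r$. In dimension three, it has been proved, for the $p$-adic or the topological zeta function, for several classes of polynomials: homogeneous ones \cite{RV}, those that are general for a toric idealistic cluster \cite{LV}, nondegenerate ones \cite{CIL}, and L\^e--Yomdin singularities \cite{AGGL}. Nicaise also proved the companion Monodromy Conjecture in dimension two. We do not consider that conjecture here; see \cite{BSZ,Es,Ta} for recent progress.

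In this paper we treat dimension three with no assumption on the functions. For $r=1$, our main result (Theorem \ref{main}) reads as follows.

\medskip\noindent
\emph{There is an absolute constant $c$ with the following property. Let $f$ be a polynomial in three variables. For almost all $p$, if $Z(f,\chi;s)$ has a pole, then the order of $\chi$, stripped of its prime factors smaller than $c$, divides the order of a monodromy eigenvalue of $f$.}
\medskip

The point is that $c$ is independent of $f$, whereas the multiplicities of a resolution can involve arbitrarily large primes that the monodromy does not see. We do not obtain the full conjecture: nothing is claimed about the primes below $c$, and we do not compute $c$.

Our starting point is the argument of Veys for curves, which applies A'Campo's formula to a maximal multiplicity. That argument works because the relevant open curves all have negative Euler characteristic. For surfaces, Veys \cite{V2} studied the geometry that arises when the Euler characteristic has the wrong sign. We pass to the log canonical model, as Budur, Shi and Zuo do for the Monodromy Conjecture \cite{BSZ}, so that the exceptional surfaces are of log general type. The sign can then still be spoiled by isolated fixed points of the monodromy. We show that this does not happen at large primes, by comparing the Bogomolov--Miyaoka--Yau inequality with a linear bound on the number of singular points. Comparisons of this kind go back to the study of cohomologically trivial automorphisms of compact surfaces \cite{Pe}.

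The paper is organized as follows. Section \ref{def} states the conjecture and the main theorem. Section \ref{surf} contains the positivity result (Corollary \ref{free}). In Section \ref{models} we deduce from it that the multiplicities on the log canonical model are controlled by the monodromy (Proposition \ref{ess}). The remaining strata of a minimal model are studied in Section \ref{strata}. In Section \ref{res} we construct a resolution all of whose strata are acyclic (Theorem \ref{acyclic}). Section \ref{form} passes from there to the $p$-adic integrals, and Section \ref{proofs} concludes the proof.

\section{Local zeta functions and Alexander modules}\label{def}

\subsection{} Let $K\subset\C$ be a number field, $X$ a smooth $K$-variety with a gauge form $\omega$, and $F=(f_1,\dots,f_r):X\to\A^r_K$ a morphism such that $U=\{f_1\cdots f_r\neq0\}$ is dense. We fix models over a localization of the ring of integers of $K$. For a finite place $\mathfrak P$, let $R$ be the valuation ring of the completion $K_{\mathfrak P}$, let $k$ be its residue field, with $q$ elements, and let $\ac:K_{\mathfrak P}^\times\to k^\times$ be the angular component attached to a uniformizer. For a character $\chi=(\chi_1,\dots,\chi_r)$ of $(k^\times)^r$ and $x\in X(k)$, put
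$$Z_x(F,\chi;s)=\int\prod_{j=1}^r\chi_j(\ac f_j)\,|f_j|^{s_j}\,|\omega|,$$
where we integrate over the points of $X(R)$ that reduce to $x$. The zeta functions $Z_\phi(F,\chi;s)$ with residual test function $\phi$ are the linear combinations of the $Z_x$.

\subsection{} For $t\in(\C^\times)^r$, let $\cL_t$ be the rank one local system on $(\C^\times)^r$ with monodromies $t_1,\dots,t_r$. Let $\Supp(F)$ be the set of all $t$ such that $H^*(B\cap U,F^*\cL_t)\ne0$ for a small ball $B$ around some complex point of $X\setminus U$. This is the union of the supports of the Alexander modules of $F$, and it is a finite union of torsion translates of subtori \cite{Sa,BLSW}. For $r=1$ it is the set of monodromy eigenvalues at the points of $X\setminus U$.

\subsection{} Choose a generator $\gamma$ of $k^\times$ and put $t_\chi=(\chi_1(\gamma),\dots,\chi_r(\gamma))$. In these terms, Loeser's conjecture \cite[Section 4]{Ni} is the following.

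\begin{conj}\label{holo}
For almost all $\mathfrak P$, if $Z_\phi(F,\chi;s)$ is not holomorphic for some residual $\phi$, then $t_\chi$ lies in the group generated by some irreducible component of $\Supp(F)$.
\end{conj}

An absolute constant $c\ge7$ will be defined in \ref{facts}. We call a positive integer \emph{rough} if all its prime factors are at least $c$.

\begin{theorem}\label{main}
Suppose that $\dim X=3$. For almost all $\mathfrak P$, the following holds for every $\chi$. Let $b$ be the order of $\chi$, and let $d$ be the largest rough divisor of $b$. If $Z_\phi(F,\chi;s)$ is not holomorphic for some residual $\phi$, then $t_\chi^{b/d}$ is a power of a point of $\Supp(F)$. In particular, Conjecture \ref{holo} holds for all characters of rough order.
\end{theorem}

\section{Euler characteristics of open surfaces}\label{surf}

From here to the end of Section \ref{res} we work over $\C$. We write $e$ for the Euler characteristic, and use the terminology of \cite{KM,Ko2} for singularities of pairs.

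\subsection{}\label{facts} Let $(T,D)$ be a projective log canonical (lc) surface pair with $D$ reduced. Its klt locus $V$ is the complement of $D$ and of finitely many points, and has only quotient singularities. Let $n_v$ be the order of the local fundamental group at $v\in V$. Intersection numbers and pull-backs are taken in Mumford's sense. We use three known facts.

\begin{enumerate}
\item If $K_T+D$ is ample or torsion, then \cite{KNS,La}
$$(K_T+D)^2\le 3\Big(e(V)-\sum_{v\in V}(1-1/n_v)\Big).$$
\item There is an absolute constant $m_0$ such that $|m_0(K_T+D)|$ defines a birational map whenever $K_T+D$ is big \cite[Theorem 1.3]{HMX}.
\item Let $\Gamma\not\subset D$ be an irreducible curve of geometric genus $g$. Then
$$(K_T+D+\Gamma)\cdot\Gamma=2g-2+\sum_\beta\delta_\beta,$$
where $\beta$ runs over the branches of $\Gamma$ and the $\delta_\beta\geq0$ are the coefficients of the different. We have $\delta_\beta\ge1-1/n_v$ for a branch at $v\in V$. We have $\delta_\beta\ge1$ for a branch outside $V$ or at a singular point of $\Gamma$. This is adjunction and its inversion \cite[Sections 3.3 and 4.1]{Ko2}.
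\end{enumerate}
Put $M=4m_0+1$ and $c=12(M^2+M)+1$.

\subsection{} The first lemma describes the effect of passing to the log canonical model.

\begin{lem}\label{lines}
Let $(T,B)$ be a projective lc surface pair with $K_T+B$ nef and big, and let $Z$ be its non-klt locus. Assume that $T\setminus Z$ contains no complete curve. Let $C$ be a curve, possibly empty, such that $Z\cup C$ contains the support of $B$, and put $V=T\setminus(Z\cup C)$. Then there is a projective lc pair $(T',D')$, with $D'$ reduced and $K_{T'}+D'$ ample, whose klt locus is obtained from $V$ by successively deleting closed affine lines, each containing at most one singular point of the surface.
\end{lem}

\begin{proof}
Let $T_1\to T$ be an isomorphism over $V$ and a log resolution near $Z\cup C$. Let $D_1$ be the reduced preimage of $Z\cup C$, and let $K_{T_1}+B_1$ be the pull-back of $K_T+B$. Then $B_1\le D_1$, so $K_{T_1}+D_1$ is big. Every component of $C$ meets $Z$. Hence every connected component of $D_1$ contains a curve with coefficient one in $B_1$.

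We reach the log canonical model $(T',D')$ of $(T_1,D_1)$ through lc pairs $(T_i,D_i)$, at each step contracting (analytically) one irreducible curve $\Gamma$ with $\Gamma^2<0$ and $(K_{T_i}+D_i)\cdot\Gamma\le0$. Put $V_1=V$ and $V_{i+1}=V_i\setminus\Gamma$. Each contracted curve meets $T_i\setminus V_i$, since $V$ contains no complete curve. So $T_i\setminus V_i$ is the union of $D_i$ and of finitely many points, and each of its connected components contains the image of a curve with coefficient one in $B_1$.

Since $K_{T_1}+B_1$ is nef, the negativity lemma shows that it is at most the pull-back of $K_{T_i}+D_i$. Hence these images lie in the non-klt locus of $(T_i,D_i)$, and $V_i$ is exactly the klt locus.

If a contracted curve $\Gamma$ is not contained in $D_i$, then $(K_{T_i}+D_i+\Gamma)\cdot\Gamma<0$, and $\Gamma$ has a branch outside $V_i$. By \ref{facts}(3), $\Gamma\cap V_i$ is an affine line through at most one singular point.
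\end{proof}

\begin{prop}\label{pos}
Let $(T,D)$ be a projective lc surface pair with $D$ reduced and $L=K_T+D$ ample. Assume that its klt locus $V$ contains no complete curve. Let $\Sigma\subset V$ be a set of points with $n_v\ge c$. Then $e(V\setminus\Sigma)>0$.
\end{prop}

\begin{proof}
We use induction on $|\Sigma|$. Suppose first that $V$ contains a closed curve that is homeomorphic to $\C$ and passes through exactly one point of $\Sigma$. Deleting it does not change $e(V\setminus\Sigma)$, and the further deletions of Lemma \ref{lines} do not increase this number. So the induction hypothesis applies.

Suppose now that there is no such curve. Let $\Gamma$ be an irreducible curve with $j\geq1$ branches at points of $\Sigma$. We claim that
\begin{equation}\label{quarter}
(L+\Gamma)\cdot\Gamma\ge j/4 .
\end{equation}
In \ref{facts}(3), each of these $j$ branches contributes at least $3/4$, and some branch outside $V$ contributes at least $1$. This proves the claim for $j\ge2$. If $j=1$, then $\Gamma\cap V$ is not homeomorphic to $\C$. So $\Gamma$ has positive genus, or a second branch outside $V$, or a point of $V\setminus\Sigma$ with several branches. Each possibility adds at least $1$, and the claim follows.

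Next we find a curve of small degree through $\Sigma$. By \ref{facts}(2), there are sections $s_0,s_1,s_2$ of $\mathcal O_T(m_0L)$ such that $\varphi_1=s_1/s_0$ and $\varphi_2=s_2/s_0$ are algebraically independent. Then $J=s_0^3\,d\varphi_1\wedge d\varphi_2$ is a nonzero section of $\mathcal O_T(K_T+3m_0L)$. The divisor $\dv(s_0)+\dv(J)$ passes through every singular point $v$ of $V$. Otherwise $\varphi_1,\varphi_2$ would be regular at $v$ and would give local coordinates on the smooth local cover. This is impossible, as they are invariant under the covering group.

Let $C$ be the reduced union of the components of this divisor that meet $\Sigma$. Then $L\cdot C\le ML^2$, and the Hodge index theorem gives $C^2\le M^2L^2$. Summing \eqref{quarter} over the components of $C$, we get
$$|\Sigma|\le4\,(L+C)\cdot C\le4(M^2+M)L^2<cL^2/3 .$$
On the other hand, \ref{facts}(1) gives $L^2/3\le e(V\setminus\Sigma)+|\Sigma|/c$.
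\end{proof}

\begin{cor}\label{free}
Let $(S,D)$ be a projective lc surface pair with $D$ reduced and $K_S+D$ nef and big. Assume that $S\setminus D$ has quotient singularities and contains no complete curve. Let a group $P$ of rough order act faithfully on $(S,D)$. Then the open subset of $S\setminus D$ on which $P$ acts freely has positive Euler characteristic.
\end{cor}

\begin{proof}
Put $T=S/P$, and let $B$ be the boundary for which $K_T+B$ pulls back to $K_S+D$. Apply Lemma \ref{lines}, with $C$ the branch divisor. The quotient of the free locus is $V\setminus\Sigma$, where $\Sigma$ is the finite set of images in $V$ of the points with nontrivial stabilizer. Over $V$ the quotient map is \'etale in codimension one, so $n_v\ge c$ for $v\in\Sigma$. The deletions of Lemma \ref{lines} do not increase $e(V\setminus\Sigma)$, and Proposition \ref{pos} applies to the result.
\end{proof}

\begin{remark}
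The corollary needs a restriction on the order. An element of order five in $\mathfrak S_5$ has two fixed points on the moduli space $M_{0,5}$, which is of log general type and has Euler characteristic two.
\end{remark}

\section{Minimal models and monodromy}\label{models}

\subsection{Notations and conventions}\label{setup}
Until the end of Section \ref{res}, $X$ is a smooth affine complex threefold with a gauge form $\omega$, and $f$ is a nonconstant function on $X$. We fix a rough integer $d>1$. A root of unity, or a character of a finite group, is called \emph{bad} if its order is divisible by $d$. We assume that

\medskip
\centerline{\emph{no monodromy eigenvalue of $f$ at a point of $f^{-1}(0)$ is bad.}}
\medskip

Let $X_{\rm lc}\to X$ be the log canonical model of $(X,f^{-1}(0)_{\rm red})$ \cite{OX}, and let $Y\to X_{\rm lc}$ be a $\Q$-factorial dlt modification \cite[Theorem 1.34]{Ko2}. Both maps are isomorphisms outside $f=0$. Write $\dv(f)=\sum N_iE_i$ on $Y$, and put $\Delta=\sum E_i$. Then $K_Y+\Delta$ is the pull-back of a divisor on $X_{\rm lc}$ that is ample over $X$.

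A \emph{toric chart} at a point of $\Delta$ is an analytic isomorphism of the germ of $Y$ with $(\C^3/\Lambda,0)$, for a finite diagonal group $\Lambda$, under which $f$ becomes a monomial.

\begin{lem}\label{chart}
There is a toric chart at every point that lies on at least two of the $E_i$. No open stratum $E_i^\circ=E_i\setminus\bigcup_{j\ne i}E_j$ contains a complete curve.
\end{lem}

\begin{proof}
At a triple point, the dlt pair $(Y,\Delta)$ has simple normal crossings. At a point of exactly two components, take the local abelian cover, \'etale in codimension one, on which both become Cartier. It is klt, hence Cohen--Macaulay, and no point of it is an lc center. So the intersection of the two divisors is a minimal lc center, and is a smooth curve. It is also a reduced complete intersection. Therefore the cover is smooth, with normal crossings boundary. Now diagonalize the covering group, and absorb the unit factor of $f$ into a coordinate.

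A complete curve in $E_i^\circ$ is contracted in $X$. It has degree zero on $\dv(f)$ and on $E_j$ for $j\neq i$, hence also on $E_i$. This is impossible: since $X$ is smooth, some exceptional divisor is ample over $X$.
\end{proof}

\subsection{The cyclic cover}
Let $N$ be a sufficiently divisible integer, and let $\cY$ be the normalization of the cover $t^N=f$ of $Y$. The group $G$ of $N$-th roots of unity acts on $\cY$, with quotient $Y$. The fiber $\cY_0=\{t=0\}$ is reduced, and it does not change when $N$ is replaced by a multiple. The divisor $K_{\cY}+\cY_0$ is the pull-back of $K_Y+\Delta$.

Along the double locus of $\cY_0$, the variety $\cY$ is locally toric, and the stabilizers in $G$ act through the torus. Away from the double locus, $(\cY,\cY_0)$ is plt, and $K_{\cY}+\cY_0$ is locally generated by $\omega$ times a power of $t$. So there $\cY_0$ is a Gorenstein klt surface, and its singular points are Du Val.

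For a component $S$ of $\cY_0$, let $D_S$ be the union of its double curves, and put $S^\circ=S\setminus D_S$. The pair $(S,D_S)$ is lc, and $K_S+D_S$ is the restriction of $K_{\cY}+\cY_0$. Distinct $G$-translates of $S$ are disjoint. We call $S$, and its image $E_i$, \emph{essential}, \emph{ruled} or \emph{flat} according as its image in $X_{\rm lc}$ has dimension $2$, $1$ or $0$. The \emph{special points} of a double curve $C\subset S$ are the points in the support of the different. These are the triple points and the singular points of $S$ on $C$.

If $C$ is contracted in $X_{\rm lc}$, the different has degree $-\deg K_C$. Then $C$ is an elliptic curve without special points, or a projective line with at most four. In the latter case the coefficients of the different are $1$ or $1-1/n$ with $n\le6$.

\begin{lem}\label{struct}
\begin{enumerate}
\item Let $S$ be ruled, let $\Phi$ be a connected component of a fiber of $S\to X_{\rm lc}$, and put $\Phi^\circ=\Phi\cap S^\circ$. Either $\Phi^\circ\cong\C^\times$, or each connected component of $\Phi^\circ$ is contractible and consists of at most three affine lines.
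\item Let $S$ be flat. Then $S$ is birationally ruled, $e(S^\circ)\ge0$, and the odd Betti numbers of $S^\circ$ are at most $5$. An element of $G$ that acts on $S$ with prime order at least $c$ has only finitely many fixed points in $S^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The general fiber meets $D_S$, by Lemma \ref{chart}, and has degree zero on $K_S+D_S$. So it is a projective line that meets $D_S$ twice, and $\Phi$ is a tree of projective lines. A component $\Gamma\not\subset D_S$ of $\Phi$ satisfies $(K_S+D_S+\Gamma)\cdot\Gamma=\Gamma^2\le0$. By \ref{facts}(3), it meets $D_S$ in one or two points. In the second case $\Gamma^2=0$, so $\Gamma=\Phi$.

It remains to bound the number of lines. Let $D_h$ be the horizontal part of $D_S$. The connectedness theorem \cite[Theorem 5.48]{KM}, applied to $(S,D_S-\varepsilon D_h)$, shows that the vertical part of $D_S$ in $\Phi$ is connected. So $D_S\cap\Phi$ has at most three connected components. Since $\Phi$ is a tree, two lines in the same connected component of $\Phi^\circ$ cannot abut on the same one.

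(2) Here $K_S+D_S$ is torsion and $D_S\ne0$. So $S$ is birationally ruled, and $e(S^\circ)\ge0$ by \ref{facts}(1). A resolution of $S^\circ$ has logarithmic Kodaira dimension zero. Its quasi-Albanese map is therefore dominant \cite{Ka}, and $b_1\le4$. The divisor $D_S$ has at most two connected components \cite[Proposition 4.37]{Ko2}, so $b_3\le5$.

Suppose that an element $\tau$ as in the statement fixes a curve $\Gamma\not\subset D_S$ pointwise. This curve meets $D_S$ at a point $y$, where $S$ is toric and $\tau$ acts through the torus. So $\Gamma$ is one of the two toric curves through $y$, and the other one is a double curve $C$. The different of $C$ at $y$ is $1-1/n$ with $n\le6$. Only $n$ elements of the torus fix both curves pointwise, so $\tau$ acts nontrivially on $C$. As $\tau$ fixes $y$, the curve $C$ is not elliptic. Thus $C\cong\PP^1$, and $\tau$ fixes each of its special points. There are therefore only two of these, both with coefficient one. But then $y$ is a third fixed point on $C$, which is impossible.
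\end{proof}

\subsection{A'Campo's formula}
Let $P\subset G$ be the product of the Sylow subgroups at the primes dividing $d$. Its order is rough, and a character of $G$ is bad if and only if its restriction to $P$ is bad. A subgroup of $P$ acts trivially on every set with at most five elements, and on every rational representation of dimension at most five. For a $P$-variety $Z$ and a character $\mu$ of $P$, let $e_\mu(Z)$ be the Euler characteristic of the $\mu$-part of $H^*_c(Z,\C)$. It equals $e(Z'/P)$, where $Z'$ is the set of points whose stabilizer lies in $\ker\mu$.

Let $M_y$ be the Milnor fiber of $f$ on $Y$ at $y\in\Delta$. If $y$ lies in the double locus, the toric chart shows that each monodromy eigenspace of $H^*(M_y)$ has Euler characteristic zero. Otherwise $M_y$ is the disjoint union of the Milnor fibers of $t$ at the preimages of $y$. Then $H^0(M_y)$ is the permutation representation on these preimages, $H^1(M_y)=0$, and $H^2(M_y)\neq0$ exactly when the preimages are singular points of $\cY_0$. We choose $N$ so that all eigenvalues on these groups are $N$-th roots of unity, and regard them as characters of $G$.

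For $x\in f^{-1}(0)\subset X$, let $\cY_x$ be the fiber of $\cY$ over $x$. Nearby cycles commute with proper direct images. So our assumption gives, for every bad character $\mu$ of $P$,
\begin{equation}\label{acampo}
\sum_{S}e_\mu(GS^\circ\cap\cY_x)+\sum_{y}\dim H^2(M_y)_\mu=0 .
\end{equation}
Here $S$ runs over representatives of the orbits of components, and $y$ over the images in $Y$ of the Du Val points in $\cY_x$.

\begin{lem}\label{nonneg}
For every character $\mu$ of $P$, we have $e_\mu(G\Phi^\circ)\ge0$ for every fiber $\Phi$ of a ruled component, with equality if $\Phi^\circ\cong\C^\times$. We also have $e_\mu(GS^\circ)\ge0$ for every flat component $S$.
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{struct}(1). For the second, it suffices by Frobenius reciprocity to consider the characters of the image $\bar P$ in $\operatorname{Aut}(S)$ of the stabilizer of $S$ in $P$. If $\bar P$ is trivial, use $e(S^\circ)\ge0$. Otherwise, let $\mu_0$ be a faithful character of $\bar P$. By Lemma \ref{struct}(2), it does not occur in odd cohomology, so $e_{\mu_0}(S^\circ)\ge0$. Moreover $\bar P$ acts freely outside a finite set, so $e_\mu(S^\circ)\ge e_{\mu_0}(S^\circ)$ for every character $\mu$ of $\bar P$.
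\end{proof}

The term of a ruled component in \eqref{acampo} is the sum of the numbers $e_\mu(G\Phi^\circ)$ over the finitely many orbits of fibers in $\cY_x$ with $\Phi^\circ\not\cong\C^\times$. So all terms in \eqref{acampo} are nonnegative, except possibly those of the essential components.

\begin{prop}\label{ess}
If $E_i$ is essential, then $d\nmid N_i$. For every bad $\mu$, the numbers in Lemma \ref{nonneg} are zero. If $y$ is the image of a Du Val point, no eigenvalue on $H^2(M_y)$ is bad.
\end{prop}

\begin{proof}
The group $P$ acts on the preimage of $E_i$ through a quotient, whose order $n_i$ is the part of $N_i$ supported at the primes dividing $d$. This quotient acts generically freely. The corresponding term of \eqref{acampo} vanishes unless the order of $\mu$ divides $n_i$. If the order equals $n_i$, the term is $1/n_i$ times the Euler characteristic of the free locus.

If the image of $E_i$ in $X$ is a surface, then $f$ has an eigenvalue of order $N_i$ at its general point. So $d\nmid N_i$.

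Suppose that some essential $E_i$ with $d\mid N_i$ maps onto a curve in $X$. Let $x$ be a general point of this curve. Among all such $E_i$ over the curve, take one with $n_i$ maximal, and let $\mu$ have order $n_i$. For an essential $S$ over this curve, $S^\circ\cap\cY_x$ is a smooth curve whose components have negative Euler characteristic, since $K_S+D_S$ has positive degree on them. Deleting the points with nontrivial stabilizer keeps it negative. By maximality, the essential terms of \eqref{acampo} are therefore at most zero, and one is negative. All other terms vanish, because $x$ is general. This is a contradiction.

Suppose finally that some essential $E_i$ with $d\mid N_i$ maps to a point $x$. Again take $n_i$ maximal, and $\mu$ of order $n_i$. By the previous cases, the essential components not contained in $\cY_x$ contribute zero. For those contained in $\cY_x$, the divisor $K_S+D_S$ is nef and big. By maximality and Corollary \ref{free}, their terms are at least zero, and one is positive. This contradicts \eqref{acampo} and Lemma \ref{nonneg}.

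Thus, for every bad $\mu$, the essential terms of \eqref{acampo} vanish. The other terms are nonnegative, so they vanish as well.
\end{proof}

\section{The action on the strata}\label{strata}

\subsection{} We now pass from Euler characteristics to cohomology. Call a point or an irreducible subvariety $W$ \emph{short} if the number of its $G$-translates is not divisible by $d$. Equivalently, every bad character is nontrivial on the stabilizer $P_W$ of $W$ in $P$.

Call a $G$-variety $Z$ \emph{negligible} if, for every subgroup $H\subset G$, no bad character occurs in the cohomology $H_c^*(Z^H,\C)$ of the fixed locus. The same then holds for the set $Z_{(H)}$ of points whose stabilizer is exactly $H$. If the translates of a subvariety are equal or disjoint, we call it negligible when their union is. A variety consisting of short points is negligible. If two of $Z$, a closed $G$-stable subset, and its complement are negligible, then so is the third.

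\begin{lem}\label{short}
The Du Val points and the triple points of $\cY_0$ are short. A double curve either consists of short points, or is contracted in $X_{\rm lc}$ and contains a triple point.
\end{lem}

\begin{proof}
If a Du Val point has $n$ translates, the monodromy permutes their Milnor fibers cyclically. It then has an eigenvalue on $H^2(M_y)$ of order divisible by $n$. So $d\nmid n$, by Proposition \ref{ess}.

For a closed stratum $W$ of $\Delta$, let $N_W$ be the greatest common divisor of the $N_i$ with $W\subset E_i$. The number of preimages in $\cY$ of a point of $W$ divides $N_W$. Fix a point $z\in X_{\rm lc}$ with $f(z)=0$, and consider the strata whose image contains $z$. We claim that $d\nmid N_W$ for the minimal ones.

By \cite[Theorem 4.40]{Ko2}, any two minimal ones are joined by a chain of $\PP^1$-links. A link between $W_1$ and $W_2$ is a stratum $W$ fibered in projective lines, with $W_1$ and $W_2$ as sections, such that the different has no other horizontal component. (The fibration is produced by a minimal model program. As $\dim W\le2$, it is a morphism.) Along a general fiber, $(Y,\Delta)$ has simple normal crossings. Let $N_1$ and $N_2$ be the multiplicities of the components that cut out $W_1$ and $W_2$ on $W$. Since $\dv(f)$ has degree zero on the fiber, $N_1+N_2\equiv0$ modulo $N_W$. Hence $N_{W_1}=N_{W_2}$.

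So all the minimal strata have the same $N_W$. One of them lies in an essential component, and the claim follows from Proposition \ref{ess}. Finally, a triple point is minimal for its image $z$, and so is a contracted double curve without triple points. A double curve that is not contracted is minimal for a general point $z$ of its image.
\end{proof}

\subsection{} We need two criteria for negligibility.

\begin{lem}\label{curve}
Let $\Gamma\cong\PP^1$ be a short curve, and let $\Theta\subset\Gamma$ be a set of at most four points, stable under the stabilizer $G_\Gamma$. Assume that the translates of $\Gamma\setminus\Theta$ are equal or disjoint. Then the points of $\Theta$ are short, and $\Gamma\setminus\Theta$ is negligible.
\end{lem}

\begin{proof}
The group $P_\Gamma$ fixes $\Theta$ pointwise. If it acts trivially on $\Gamma$, all points are short. Otherwise it acts by rotations of odd order around two points, and $G_\Gamma$, which commutes with it, acts by rotations around the same points. Then $P_\Gamma$ acts trivially on the cohomology of every $(\Gamma\setminus\Theta)^H$, whereas a bad character is nontrivial on $P_\Gamma$.
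\end{proof}

\begin{lem}\label{surface}
Let $T$ be a $G$-orbit of disjoint smooth projective surfaces, each birationally ruled with $b_1\le5$. Let $D\subset T$ be a nonempty $G$-stable curve whose irreducible components are short, and put $Z=T\setminus D$. Assume that:
\begin{enumerate}
\item $e_\mu(Z)=0$ for every bad character $\mu$ of $P$;
\item if $\tau\in G$ acts on $Z$ with prime order dividing $d$, then no bad character occurs in the cohomology of the one-dimensional part of $Z^\tau$.
\end{enumerate}
Then $Z$ is negligible.
\end{lem}

\begin{proof}
Let $\kappa$ be an algebraically closed field whose characteristic is zero or does not divide $d$. The components of $T$ are short, their integral cohomology is torsion free, and their stabilizers in $P$ act trivially on odd cohomology. With coefficients in $\kappa$, there are exact sequences
$$H^1(T)\to H^1(Z)\to H_2(D),\qquad H^3(T)\to H^3(Z)\to H_0(D).$$
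No bad character of $P$ occurs in the outer terms, nor in $H^0(Z)$. By (1), none occurs in $H^2(Z,\kappa)$ either. By duality, the same holds with compact supports.

Let $\tau\in G$ act on $Z$ with prime order $\ell\nmid d$. Smith's inequality holds on each $P$-isotypic part:
$$\dim H_c^*(Z^\tau,\overline{\mathbb F}_\ell)_\mu\le\dim H_c^*(Z,\overline{\mathbb F}_\ell)_\mu .$$
So no bad character occurs in the cohomology of $Z^\tau$ with coefficients in $\overline{\mathbb F}_\ell$, and hence none occurs with complex coefficients. Thus the conclusion of (2) holds for every prime order.

Now let $H$ act nontrivially on $Z$, and choose $\tau\in H$ acting with prime order. The one-dimensional part of $Z^H$ is a $G$-stable union of connected components of the smooth variety $Z^\tau$. So no bad character occurs in its cohomology. The rest of $Z^H$ is finite, and it suffices to show that $e_\lambda(Z^H)=0$ for every bad character $\lambda$ of $G$. We have
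$$e_\lambda(Z^H)=\sum_{H\subset H'\subset\ker\lambda}e(Z_{(H')}/G).$$
The same formula for the trivial subgroup gives $e_\lambda(Z)$, which is zero. Every subgroup of index divisible by $d$ is the kernel of a bad character. Induction on $|H'|$ therefore shows that each term of the sum vanishes.
\end{proof}

\begin{prop}\label{negl}
Let $\Theta\subset\cY_0$ be the finite set of Du Val points and special points. Its points are short. For every $x$, every component $S$ and every double curve $C$, the sets $(S^\circ\setminus\Theta)\cap\cY_x$ and $(C\setminus\Theta)\cap\cY_x$ are negligible.
\end{prop}

\begin{proof}
The stabilizer of a point preserves each component and each double curve through it. So the assertions on $\Theta$ and $C$ follow from Lemmas \ref{short} and \ref{curve}. An essential component consists of short points, by Proposition \ref{ess}.

Let $S$ be ruled. By the Leray spectral sequence, it suffices to show that each $\Phi^\circ$ is negligible. The horizontal part of $D_S$ consists of short points. So if $\Phi^\circ\cong\C^\times$, then $\Phi$ is short and Lemma \ref{curve} applies. Otherwise the connected components of $\Phi^\circ$ are contractible. Since $e_\mu(G\Phi^\circ)=0$ for all bad $\mu$, none of them has a number of translates divisible by $d$. Each consists of at most three lines, so these lines are short. Now apply Lemma \ref{curve} to each line, removing its point at infinity and its intersections with the others.

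Let $S$ be flat. Take for $T$ the minimal resolution of $GS$, and for $D$ the preimage of the double curves and the Du Val points. The double curves are short. The exceptional curves form chains or Dynkin diagrams over short points, so they are short too. Condition (1) of Lemma \ref{surface} holds by Proposition \ref{ess}, and condition (2) by Lemma \ref{struct}(2).
\end{proof}

\section{A resolution with acyclic strata}\label{res}

\subsection{The Du Val points}
We remove these by weighted blow-ups.

\begin{prop}\label{duval}
After enlarging $N$, there is a projective $G$-equivariant modification of $\cY$, centered at the Du Val points, whose special fiber is reduced and smooth outside its double locus. Its quotient by $G$ has a toric chart at every point of $f=0$, and the conclusion of Proposition \ref{negl} holds for it.
\end{prop}

\begin{proof}
Let $z$ be a Du Val point, with image $y$ in the quotient, such that no eigenvalue on $H^2(M_y)$ is bad. As in Lemma \ref{short}, $z$ is short. A finite group acting on a Du Val singularity commutes with a good $\C^\times$-action \cite{Wa}, and the miniversal deformation can be chosen equivariantly \cite{Ri}. So there are formal coordinates, on which the stabilizer $G_z$ acts diagonally, in which $\cY$ has the equation
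$$g(x_1,x_2,x_3)+\sum_ja_j(t)\,m_j(x_1,x_2,x_3)=0 .$$
Here $g$ is weighted homogeneous, of degree $\delta$ for positive integer weights $w_i$. The $m_j$ are monomials of degrees $\delta_j<\delta$ that form a basis of the Milnor algebra of $g$. The $a_j$ vanish at $t=0$, and they are not all zero, because the nearby fibers are smooth.

Enlarge $N$ so that $\rho=\min_j\ord(a_j)/(\delta-\delta_j)$ is an integer. Blow up the orbit of $z$, giving $(x_1,x_2,x_3,t)$ the weights $(\rho w_1,\rho w_2,\rho w_3,1)$. This is the blow-up of an ideal of finite colength, so it is algebraic. It adds a rational component $S$ of multiplicity one, with
$$S^\circ=\Big\{g+\sum_j\bar a_jm_j=0\Big\}\subset\C^3$$
for a nonzero vector $(\bar a_j)$. The singular points of $S^\circ$ are Du Val points of smaller Milnor number.

The new double curve is the quotient of $\{g=0\}\setminus\{0\}$ by $\C^\times$. It is a projective line with at most three special points, and Lemma \ref{curve} applies to it. Near this curve, use the substitution $x_1=v^{\rho w_1}$, $x_i=v^{\rho w_i}x_i'$, $t=vt'$ and its analogues. The strict transform is smooth, with $v,t'$ part of a coordinate system, and we divide by a finite abelian group. So the quotient has toric charts there.

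The surface $S^\circ$ is connected and has no odd cohomology. There is an exact sequence, compatible with the monodromy,
$$0\to H^2(GS^\circ)\to H^2(M_y)\to\bigoplus_{y'}H^2(M_{y'})\to0,$$
where $y'$ runs over the images of the new Du Val points. So these points inherit our hypothesis, and in particular they are short. Moreover, condition (1) of Lemma \ref{surface} holds for the smooth part of $GS^\circ$.

To check (2), let $\tau$ act on $S$ with prime order at least $c$, and suppose that it fixes a curve in $S^\circ$. Either this curve is a coordinate line, or $\tau$ is a reflection of $\C^3$. In the second case the $6$-jet of $g$ involves only two variables. This forces $g$ to be of type $A$, with a nondegenerate quadratic part in these two variables. The fixed curve is then a deformation of a node by terms of lower weight, so it is $\C^\times$ or a pair of lines. In all cases $P_z$ acts trivially on its cohomology, and deleting short points introduces no bad character. So Lemma \ref{surface} applies, as it did for flat components.

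The process ends, by induction on the Milnor number. At a smooth point of the special fiber, a toric chart for the quotient is obtained by diagonalizing the action of the stabilizer.
\end{proof}

\subsection{} Let $h:Y'\to X$ be a log resolution of $f$, with $\dv(f\circ h)=\sum N_iE_i$ and open strata $E_I^\circ$. Let $\lambda$ be a root of unity. If $\lambda^{N_i}=1$ for all $i\in I$, then $f^*\cL_\lambda$ extends across $E_I^\circ$. We denote by $\cF_\lambda$ the induced rank one local system on $E_I^\circ$.

\begin{theorem}\label{acyclic}
Under the assumptions of \ref{setup}, there is a projective log resolution $h:Y'\to X$, an isomorphism outside $f=0$, such that
$$H_c^*(E_I^\circ\cap h^{-1}(x),\cF_\lambda)=0$$
for all $x\in X$, all bad $\lambda$, and all $I\neq\emptyset$ with $\lambda^{N_i}=1$ for $i\in I$.
\end{theorem}

\begin{proof}
Replace $\cY$ by the model of Proposition \ref{duval}, and $Y$ by its quotient. Let $\pi:Y'\to Y$ be a log resolution that is functorial for smooth morphisms \cite[Chapter 3]{Ko1}. In a toric chart it is equivariant under the torus, hence toric. On $Y$, write $\cF_\lambda$ for the underived direct image of $f^*\cL_\lambda$. We compute $R\pi_!(\cF_\lambda|_{E_I^\circ})$ at a point $y$.

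Suppose that $f^*\cL_\lambda$ is nontrivial near $y$. This is always so if $\lambda^N\ne1$. The set $E_I^\circ\cap\pi^{-1}(y)$ is a union of torus orbits. On each orbit, the monodromy of $\cF_\lambda$ pulls back to a nontrivial character of the fundamental group of the torus. So each orbit is acyclic, and the stalk at $y$ is zero.

For the other points, stratify $\Delta$ by the images of the connected components of the sets $(S^\circ)_{(H)}$ and $(C\setminus\Theta)_{(H)}$. The points of $\Theta$ are short, so they fall under the previous case. Let $W$ be a stratum near which $f^*\cL_\lambda$ is locally trivial. The sheaf $\cF_\lambda$ is an isotypic summand, for a bad character, of the direct image of the constant sheaf on $\cY$. So negligibility gives
\begin{equation}\label{W}
H_c^*(W_x,\cF_\lambda)=0\qquad\text{for all }x\in X,
\end{equation}
where $W_x$ is the fiber of $W$ over $x$. In particular $W$ is not a point.

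If $W$ is a surface, then $\pi$ is an isomorphism over it. If $W$ is a curve, then $\pi$ is locally the product of $W$ with a toric modification of a surface. The exceptional curves of that modification form a chain, which is ordered by starting from a component of $\Delta$. So the fibers of $E_I^\circ$ over $W$ are disjoint unions of points and copies of $\C$ and $\C^\times$, and there is no monodromy on their cohomology. In both cases, the cohomology sheaves of $R\pi_!(\cF_\lambda|_{E_I^\circ})$ on $W$ are direct sums of copies of $\cF_\lambda$. The theorem follows from \eqref{W}.
\end{proof}

\section{Contact loci and the local zeta function}\label{form}

\subsection{} The resolution of Theorem \ref{acyclic} need not be defined over a given number field. We therefore turn its conclusion into a statement that involves no resolution. For $m\ge1$, let $\cX_{m,x}$ be the variety of $m$-jets of $X$ at $x$ along which $f$ has order exactly $m$. Let $\ac:\cX_{m,x}\to\C^\times$ be the leading coefficient of $f$.

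\begin{prop}\label{contact}
Let $f$ be a nonconstant function on a smooth complex threefold $X$, and let $d>1$ be a rough integer that divides the order of no monodromy eigenvalue of $f$. Then $H_c^*(\cX_{m,x},\ac^*\cL_\lambda)=0$ for all $m\geq1$, all $x\in X$, and all roots of unity $\lambda$ of order divisible by $d$.
\end{prop}

\begin{proof}
We filter the contact locus by contact orders on a resolution, as in \cite{BFLN}. The statement is local on $X$, so we may use the resolution $h$ of Theorem \ref{acyclic}. Since truncation maps are affine bundles, we may replace $m$-jets by $u$-jets with $u\gg0$.

Each $E_i$ is a difference of two effective divisors that are supported in $f=0$ and are cut out by ideals on $X$. So the contact orders $a_i$ of a lifted arc with the $E_i$ are determined by the orders of finitely many ideals. These orders are bounded on the contact locus, and they are semicontinuous. Hence the locus of $u$-jets of $X$ with $\ord f=m$ has a filtration by closed subsets, whose successive differences are disjoint unions of the locally closed sets $A_a^u$ on which $a=(a_i)$ is fixed. It suffices to show that the direct image with compact supports of $\ac^*\cL_\lambda$ under $A_a^u\to X$ vanishes.

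Let $B_a^u$ be the smooth variety of $u$-jets of $Y'$ with contact orders $a$. The morphism $h$ is the blow-up of an ideal, which has constant order $v$ on $A_a^u$. Dividing its generators by the $v$-th power of the parameter of the arc defines the middle map in
$$B_a^{u+v}\to A_a^{u+v}\to B_a^u\to A_a^u .$$
Both composites of two consecutive maps are truncations, hence affine bundles. So $A_a^u$ is locally a retract of a smooth variety, and is therefore smooth. Moreover $B_a^u\to A_a^u$ is a homotopy equivalence over every open subset of $X$. By Verdier duality, we may replace $A_a^u$ by $B_a^u$.

Now $B_a^u$ is an affine bundle over the product of the punctured normal bundles of the $E_i$, $i\in I$, over $E_I^\circ$, where $I=\{i:a_i>0\}$. Along the fibers, $\ac^*\cL_\lambda$ has monodromies $\lambda^{N_i}$. If one of these is nontrivial, the direct image on $E_I^\circ$ is zero. Otherwise its cohomology sheaves are direct sums of copies of $\cF_\lambda$, and Theorem \ref{acyclic} applies.
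\end{proof}

\subsection{} We return to the setting of Section \ref{def}, with $\dim X=3$. For $a\in\Z_{>0}^r$, put $F^a=\prod_jf_j^{a_j}$.

\begin{prop}\label{zero}
For all $\mathfrak P$ outside a finite set depending only on $(X,\omega,F)$, the following holds. Let $a\in\Z_{>0}^r$, and let $d>1$ be a rough integer that divides the order of no monodromy eigenvalue of $F^a$. Let $\psi$ be a character of $k^\times$ of order divisible by $d$. Then $Z_x(F^a,\psi;s)=0$ for every $x\in(X\setminus U)(k)$.
\end{prop}

\begin{proof}
Fix a log resolution $h$ of $f_1\cdots f_r$ over $K$, with strata $E_I^\circ$. Let $\nu_i-1$ be the order of $h^*\omega$ along $E_i$. Partition $X\setminus U$ into smooth locally closed sets $A$, and partition each $E_I^\circ\cap h^{-1}(A)$ into complements of relative normal crossings divisors in smooth proper $A$-schemes. Exclude the finitely many places where these data do not have good reduction. The excluded set does not depend on $a$, $d$ or $\psi$.

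Let $N_i$ be the multiplicity of $F^a$ along $E_i$. Denef's formula \cite{D2}, \cite[Section 6]{Ni} reads
\begin{equation}\label{denef}
Z_x(F^a,\psi;s)=q^{-3}\sum_I c_I\prod_{i\in I}\frac{q-1}{q^{N_is+\nu_i}-1}.
\end{equation}
The sum is over the sets $I$ with $\psi^{N_i}=1$ for $i\in I$. The coefficient $c_I$ is the alternating trace of Frobenius on the $l$-adic cohomology with compact supports of $E_I^\circ\cap h^{-1}(x)$, with coefficients in the Kummer sheaf $\cF_\psi$.

Lift $x$ to an $R$-point $\tilde x$ of its stratum $A$. The monodromy of $\cF_\psi$ has order prime to $q$. By tame smooth and proper base change, $c_I$ is also the trace of Frobenius on the virtual unramified Galois representation
$$V_I=[H_c^*(E_I^\circ\cap h^{-1}(\tilde x),\cF_\psi)]$$
of $K_{\mathfrak P}$. Over this field of characteristic zero, the formula of Denef and Loeser \cite{DL2} gives an identity of series of virtual Galois representations
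$$\sum_{m\ge1}[H_c^*(\cX_{m,\tilde x},\ac^*\cL_\psi)]\,\mathbb L^{-3m}T^m=\sum_IV_I\prod_{i\in I}\frac{(\mathbb L-1)\mathbb L^{-\nu_i}T^{N_i}}{1-\mathbb L^{-\nu_i}T^{N_i}},$$
where $\mathbb L=[\overline\Q_l(-1)]$. Embed $K_{\mathfrak P}$ in $\C$ over $K$. The left side is zero, by Proposition \ref{contact} and the comparison theorem. Taking traces of Frobenius and putting $T=q^{-s}$, we find that \eqref{denef} vanishes.
\end{proof}

\section{Proof of the main theorem}\label{proofs}

\subsection{} The passage from one function to several is by specialization.

\begin{proof}[Proof of Theorem \ref{main}]
If $x\in U(k)$, then $Z_x(F,\chi;s)$ is constant. So we may assume that $X\neq U$. Then $1\in\Supp(F)$, and we may also assume that $d>1$. Suppose that $t_\chi^{b/d}$ is not a power of any point of $\Supp(F)$. We show that $Z_x(F,\chi;s)=0$ for $x\in(X\setminus U)(k)$, at every place allowed by Proposition \ref{zero}.

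Let $\psi$ be a character of $k^\times$ of order $b$, and let $a\in\Z_{>0}^r$ satisfy $\chi_j=\psi^{a_j}$ for all $j$. If $\lambda$ is a monodromy eigenvalue of $F^a$, then $(\lambda^{a_1},\dots,\lambda^{a_r})$ lies in $\Supp(F)$. If $d$ divided the order of $\lambda$, then $\psi(\gamma)^{b/d}$ would be a power of $\lambda$, and $t_\chi^{b/d}$ would be a power of this point. So Proposition \ref{zero} applies, and
$$Z_x(F,\chi;a_1\sigma,\dots,a_r\sigma)=Z_x(F^a,\psi;\sigma)=0\qquad(\Re\sigma>0).$$
The vector $a$ is prescribed only modulo $b$. Write $Z_x(F,\chi;s)$ as a quotient of polynomials in the $q^{-s_j}$, and choose $a$ so that their distinct monomials stay distinct under the substitution $s=a\sigma$. It follows that the numerator is zero.
\end{proof}

\subsection{} We end with two consequences for a single function. The first concerns the twisted local topological zeta function of Denef and Loeser \cite{DL1}, which does not depend on the resolution:
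$$Z^{(b)}_{{\rm top},x}(f;s)=\sum_{I\,:\ b\mid N_i\ (i\in I)}e(E_I^\circ\cap h^{-1}(x))\prod_{i\in I}\frac1{N_is+\nu_i}.$$

\begin{cor}
Under the assumptions of Proposition \ref{contact}, we have $Z^{(b)}_{{\rm top},x}(f;s)=0$ for every multiple $b$ of $d$ and every $x\in f^{-1}(0)$.
\end{cor}

\begin{proof}
On the resolution of Theorem \ref{acyclic}, every Euler characteristic in the sum is zero.
\end{proof}

The second uses the reduction from a cone to its base, as in \cite{RV}.

\begin{cor}
For $r=1$, the conclusion of Theorem \ref{main} also holds for every homogeneous polynomial $f$ in four variables.
\end{cor}

\begin{proof}
Suppose that $d$ divides the order of no eigenvalue of $f$. Away from the origin, $f$ is locally the product of a polynomial in three variables and a power of an invertible fourth coordinate. So $Z_x(f,\chi;s)=0$ for all nonzero $x\in f^{-1}(0)(k)$, by Proposition \ref{zero}. By homogeneity,
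$$(q^{4+s\deg f}-1)\,Z_0(f,\chi;s)=q^{-4}\sum_{x\in k^4,\ f(x)\ne0}\chi(f(x)).$$
If $b\nmid\deg f$, the sum vanishes, as one sees by rescaling $x$. For the finitely many other values of $b$, note that $\C^4\setminus f^{-1}(0)$ retracts onto its intersection with a small ball. So it has no cohomology with coefficients in $f^*\cL_\lambda$, for $\lambda$ of order $b$. By duality and the trace formula, the sum vanishes at almost all places.
\end{proof}

\end{document}
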